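\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{thm}
\def\Z{\mathbb{Z}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\rhom{\operatorname{\mathbf{R}Hom}}
\def\rgam{\mathbf{R}\Gamma}
\def\ltensor{\otimes^{\mathbf{L}}}
\def\Ass{\operatorname{Ass}}
\def\Spec{\operatorname{Spec}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\cone{\operatorname{cone}}
\def\cx{\operatorname{cx}}
\def\H{\mathrm{H}}
\def\O{\mathcal{O}}
\def\calL{\mathcal{L}}
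\def\p{\mathfrak p}
\def\q{\mathfrak q}

\begin{document}
\title{Idealizations and associated primes of Ext modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The complex $\rhom_R(R/I,R)$ is decomposed for an idealization $R=S\ltimes N$ and its ideal $I=0\ltimes N$.
With this decomposition a question of Vasconcelos is answered in the negative: over a Cohen--Macaulay normal local domain $R$, the modules $\Ext_R^i(R/\p,R)$ can have infinitely many associated primes altogether.
A question of Dao and Veliche on complexities is also shown to have a negative answer.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the associated primes of the modules $\Ext_R^i(M,R)$, taken over all $i$ at once.

Each of these modules has only finitely many associated primes.
In 1998 Vasconcelos \cite{V} asked whether the same holds for the whole family; see also the introduction of \cite{P}.

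\begin{ques}[Vasconcelos]\label{ques}
Let $M$ be a finitely generated module over a Noetherian local ring $R$.
Is the set $\bigcup_{i\ge0}\Ass_R\Ext_R^i(M,R)$ finite?
\end{ques}

The answer is yes if $M$ has finite G-dimension, in particular if $R$ is Gorenstein, because then almost all the modules vanish.
It is also yes if $\dim R\le1$, because then $\Spec R$ is finite.
Motivated by the question, Puthenpurakal \cite{P} proved that $\bigcup_{i,n}\Ass_R\Ext_R^i(M,J^nN)$ is finite for every ideal $J$ and all finitely generated modules $M,N$ over a local complete intersection $R$.
The corresponding problem for local cohomology has a negative answer, due to Singh \cite{Si} and Katzman \cite{Ka}, but there the cohomological degree is fixed and the ideal is raised to powers.
Families of rings whose Poincar\'e series jump at infinitely many values of a parameter are known as well; see \cite[Example 6.2]{ACI} and its recent use in \cite{Ki}.
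We know of no earlier counterexample to Question \ref{ques}.

Our starting point is a theorem of Goto, Takahashi and Taniguchi \cite[Theorem 1.1]{GTT}.
Let $I$ be an Ulrich ideal of a Cohen--Macaulay local ring $R$ with parameter reduction $Q$, so that $I/Q$ is a square-zero ideal of $R/Q$ which is free over $R/I$, say of rank $t$.
They split $\rhom_R(R/I,R)$ into shifted free $R/I$-modules of ranks
$$
t,\quad t^2-1,\quad (t^2-1)t,\quad (t^2-1)t^2,\quad\dots.
$$
In their proof the second module is the cokernel of the homothety map of $I/Q$, and each later one is $t$ copies of the one before.
Our idea is to keep this pattern and give up freeness.
The powers of $t$ then become tensor powers, and these can acquire new associated primes without end.
In Section \ref{structure} we establish the following form of the splitting.

\begin{thm}\label{introA}
Let $N$ be a finitely generated module over a Noetherian ring $S$, and set $R=S\ltimes N$ and $I=0\ltimes N$.
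Let $C$ be the mapping cone of the homothety morphism $S\to\rhom_S(N,N)$.
Then in the derived category of $S$ one has
$$
\rhom_R(R/I,R)\cong N\oplus\bigoplus_{j\ge0}\rhom_S(N^{\otimes j},C)[-j-1],
$$
where $N^{\otimes j}$ is the $j$th derived tensor power of $N$.
\end{thm}

In Section \ref{primes} we apply this to two line bundles on a family of elliptic curves.
The resulting rings are not reduced, so in Section \ref{method} we explain how to deform them to normal domains.
The outcome is our main result.

\begin{thm}\label{introB}
Question \ref{ques} has a negative answer.
More precisely, let $k$ be any field.
\begin{enumerate}[\rm(1)]
\item
There are a Cohen--Macaulay normal local domain $R$, essentially of finite type over $k$, and a prime ideal $\p$ such that $R/\p$ is a normal hypersurface and $\bigcup_i\Ass_R\Ext_R^i(R/\p,R)$ is infinite.
\item
There are a Cohen--Macaulay normal domain $R$ of finite type over $\Z$ and a prime ideal $\p$ such that $\bigoplus_i\Ext_R^i(R/\p,R)$ has a nonzero element killed by $p$ for every prime number $p\ne37$.
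\item
There are a complete Cohen--Macaulay local $k$-algebra $R$ of dimension two and a finitely generated module $M$ such that $\bigcup_i\Ass_R\Ext_R^i(M,R)$ is infinite.
\end{enumerate}
\end{thm}

The dimension in (3) is the least possible.
The construction used for (3) also shows that the inequality $\cx(M,N)\le\cx(M)$, asked about by Dao and Veliche \cite{DV}, fails in every positive characteristic; see Example \ref{dv}.

\begin{notation}
All rings are commutative and Noetherian.
We write $\nu_S(M)$ for the least number of generators of an $S$-module $M$, and $\kappa(\q)$ for the residue field at a prime $\q$.
A finitely generated $S$-module is called maximal Cohen--Macaulay if its localization at every prime is so.
The idealization $S\ltimes N$ is the ring $S\oplus N$ with $N^2=0$.
We put $N^{\otimes0}=S$ and $N^{\otimes(j+1)}=N\ltensor_SN^{\otimes j}$.
\end{notation}

\section{The complex $\rhom_R(R/I,R)$ for an idealization $R$}\label{structure}

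The aim of this section is to prove Theorem \ref{introA} and to extract from it the direct summands that we need later.
We begin by fixing the data.

\begin{setup}
Let $S$ be a ring and $N$ a finitely generated $S$-module.
Put $R=S\ltimes N$ and $I=0\ltimes N$, and identify $R/I$ with $S$.
Choose a resolution $\varepsilon\colon G\to N$ by finitely generated projective $S$-modules, and let $C$ be the mapping cone of
$$
h\colon S\to\Hom_S(G,N),\qquad s\mapsto s\varepsilon.
$$
\end{setup}

The resolution of $R/I$ used below is the classical bar resolution; compare \cite{Gu,FGR}.

\begin{thm}\label{split}
In the derived category of $S$ one has
$$
\rhom_R(R/I,R)\cong N\oplus\bigoplus_{j\ge0}\rhom_S(N^{\otimes j},C)[-j-1].
$$
\end{thm}

\begin{proof}
Let $T_j$ be the $j$th tensor power over $S$ of the complex $G[1]$, and set $T=\bigoplus_{j\ge0}T_j$.
Thus $T_j$ represents $N^{\otimes j}[j]$, and $T=S\oplus(G[1]\otimes_ST)$.
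For $g\in G$ we write $[g]$ for the corresponding element of $G[1]$.

\begin{step}
We resolve $R/I$.
Define an $R$-linear map $\delta$ of homological degree $-1$ on $R\otimes_ST$ by
$$
\delta(r\otimes1)=0,\qquad\delta(r\otimes[g]\otimes w)=r\varepsilon(g)\otimes w
\qquad(r\in R,\ g\in G,\ w\in T).
$$
We have $\delta^2=0$ since $I^2=0$.
Moreover $\delta$ anticommutes with $1\otimes\partial_T$, since $\varepsilon\partial_G=0$ and $\varepsilon$ vanishes in positive degrees.
Hence $F=(R\otimes_ST,\,1\otimes\partial_T+\delta)$ is a complex of finitely generated projective $R$-modules in nonnegative degrees.

The kernel of the projection $F\to R/I$ is $(N\otimes_ST)\oplus(G[1]\otimes_ST)$.
This is the mapping cone of $\varepsilon\otimes T\colon G\otimes_ST\to N\otimes_ST$.
It is acyclic, because $T$ is a complex of projective modules in nonnegative degrees.
So $F$ is a projective resolution of $R/I$.
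\end{step}

\begin{step}
We decompose $\Hom_R(F,R)$.
As a graded $S$-module it is the product of the modules $\Hom_S(T_j,S)$ and $\Hom_S(T_j,N)$ for $j\ge0$.
The part of the differential induced by $\partial_T$ preserves each of these.
The part induced by $\delta$ kills $\Hom_S(T_j,N)$, and sends $\varphi\in\Hom_S(T_j,S)$ to the element
$$
[g]\otimes w\mapsto\pm\,\varphi(w)\varepsilon(g)
$$
of $\Hom_S(T_{j+1},N)$, with the sign of the Hom complex.
Therefore $\Hom_R(F,R)$ is the product of the $S$-complexes
$$
\Hom_S(T_0,N)=N\quad\text{and}\quad K_j=\Hom_S(T_j,S)\oplus\Hom_S(T_{j+1},N)\quad(j\ge0).
$$
As $K_j$ lives in cohomological degrees at least $j$, this product is also a direct sum.
\end{step}

\begin{step}
We identify $K_j$.
Adjunction gives
$$
\Hom_S(T_{j+1},N)\cong\Hom_S(T_j,\Hom_S(G,N))[-1],
$$
and under this isomorphism the map displayed in Step 2 is induced by $h$.
Consequently
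$$
K_j\cong\cone(\Hom_S(T_j,h))[-1]\cong\Hom_S(T_j,C)[-1]\cong\rhom_S(N^{\otimes j},C)[-j-1].
$$
\end{step}

We have computed $\rhom_R(R/I,R)$ as an $S$-complex by way of the inclusion $S\to R$.
This agrees with its structure over $R/I=S$, since the composite $S\to R\to R/I$ is the identity.
\end{proof}

\begin{rem}
Let $S$ be Artinian local and $N=S^{\oplus t}$ with $t\ge1$.
Then $I$ is an Ulrich ideal and $C\cong S^{\oplus(t^2-1)}$, so Theorem \ref{split} returns the ranks listed in the Introduction.
The theorem of \cite{GTT} needs $I/Q$ to be free but does not need a ring retraction onto $R/I$ to split; here the roles of the two hypotheses are exchanged.
\end{rem}

The first corollary is the counterpart of \cite[Corollary 2.4]{GTT}.

\begin{cor}\label{first}
Let $M$ be an $S$-module, regarded as an $R$-module killed by $I$.
Then $\Ext_S^i(M,N)$ is a direct summand of $\Ext_R^i(M,R)$ for every $i$.
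\end{cor}

\begin{proof}
Adjunction gives $\rhom_R(M,R)\cong\rhom_S(M,\rhom_R(R/I,R))$.
By Theorem \ref{split}, the complex $\rhom_S(M,N)$ is a direct summand of the right-hand side.
\end{proof}

The second uses the terms which correspond to $(t^2-1)t^j$ with $t=2$.

\begin{cor}\label{second}
Suppose that $N=N_1\oplus N_2$.
For all integers $a\ge1$, $b\ge0$ and $q$, the module
$$
\Ext_S^q(N_1^{\otimes a}\ltensor_SN_2^{\otimes b},N_2)
$$
is a direct summand of $\Ext_R^{a+b+q}(R/I,R)$.
\end{cor}

\begin{proof}
The homothety morphism lands in the summand $\rhom_S(N_1,N_1)\oplus\rhom_S(N_2,N_2)$ of $\rhom_S(N,N)$.
Hence $\rhom_S(N_1,N_2)$ is a direct summand of $C$.
Put $j=a+b-1$.
Then $N_1^{\otimes(a-1)}\ltensor_SN_2^{\otimes b}$ is a direct summand of $N^{\otimes j}$.
By adjunction, $\rhom_S(N_1^{\otimes a}\ltensor_SN_2^{\otimes b},N_2)$ is a direct summand of $\rhom_S(N^{\otimes j},C)$.
Now apply Theorem \ref{split}.
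\end{proof}

\section{Infinitely many associated primes}\label{primes}

Corollary \ref{second} tells us to look for two modules whose tensor products keep changing as the exponents grow.
We find them on an elliptic curve.
That the cohomology of the powers of a line bundle on such a curve detects torsion is an old source of examples; see for instance \cite{CS}.

\begin{setup}\label{elliptic}
Let $B$ be a regular domain of finite dimension.
Let $f\in B[x,y,z]$ be a Weierstrass cubic whose discriminant is a unit.
Put
$$
S=B[x,y,z]/(f),\qquad X=\operatorname{Proj}S,\qquad U=\Spec S\setminus V(S_+).
$$
Then $X$ is an elliptic curve over $B$ with zero section $o$, and $\O_X(1)\cong\O_X(3o)$.
Fix two sections $P_1,P_2\in X(B)$ and set
$$
N_i=\bigoplus_{m\in\Z}\H^0(X,\O_X(P_i)(m))\qquad(i=1,2).
$$
Finally, let $R=S\ltimes(N_1\oplus N_2)$ and $I=0\ltimes(N_1\oplus N_2)$.
\end{setup}

\begin{lem}\label{mcm}
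\begin{enumerate}[\rm(1)]
\item
$S$ is a Cohen--Macaulay normal domain.
\item
$N_i$ is a maximal Cohen--Macaulay $S$-module of rank one. It is invertible on $U$ and vanishes in negative degrees.
\item
$\H^q_{S_+}(N_i)=0$ for $q\ne2$, and $\H^2_{S_+}(N_i)$ vanishes in nonnegative degrees.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ring $S$ is a hypersurface over $B$, the open set $U$ is smooth over $B$, and $S_+$ has height two.
So $S$ is Cohen--Macaulay and normal.
It is a domain because it is graded and $S_0=B$ is a domain.

(2), (3) The sheaf $\O_X(P_i)(m)$ has degree $3m+1$ on each fibre.
For $m<0$ it has no sections, either on the fibres or on $X$.
For $m\ge0$ its $\H^1$ vanishes on each fibre.
By cohomology and base change \cite[III.12.11]{H}, its $\H^1$ on $X$ then vanishes, and its $\H^0$ is a projective $B$-module whose formation commutes with base change.

Thus $N_i$ is finitely generated, $B$-flat and zero in negative degrees.
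On $U$ it is the pullback of the invertible sheaf $\O_X(P_i)$.
Being the module of all twisted sections of a sheaf, it has $\H^0_{S_+}(N_i)=\H^1_{S_+}(N_i)=0$ and
$$
\H^{q+1}_{S_+}(N_i)_m=\H^q(X,\O_X(P_i)(m))\qquad(q\ge1).
$$
The fibres of $X$ are curves, so this gives (3).

For $\q\in\Spec B$, the module $N_i\otimes_B\kappa(\q)$ is again the module of all twisted sections of a line bundle.
Hence it has depth two at the vertex.
By flatness \cite[Proposition 1.2.16]{BH}, the depth of $N_i$ at $\q+S_+$ is $\dim B_\q+2$, which is the height of that prime.
All the other primes of $S$ lie in $U$.
\end{proof}

We identify $\Spec R$ with $\Spec S$.
The next theorem locates associated primes in terms of the group law of $X$.

\begin{thm}\label{locate}
Let $a\ge1$, $b\ge0$ and $n\ge0$ be integers with $a+b=3n+1$, and put
$$
Z_{a,b}=\{\q\in\Spec B\mid [a]P_1+[b-1]P_2=o\ \text{in}\ X(\kappa(\q))\}.
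$$
If $\q$ is a minimal element of $Z_{a,b}$, then
$$
\q+S_+\in\Ass_R\Ext_R^{a+b+1}(R/I,R).
$$
\end{thm}

\begin{proof}
Put $Y=N_1^{\otimes a}\ltensor_SN_2^{\otimes b}$ and $E=\Ext_S^1(Y,N_2)$, a finitely generated graded $S$-module.
By Corollary \ref{second} it is enough to prove that $\q+S_+\in\Ass_SE$.
Consider the line bundle
$$
\calL=\O_X\bigl((1-b)P_2-aP_1\bigr)(n),
$$
which has degree zero on each fibre.

\setcounter{step}{0}
\begin{step}
We show that $E_n\cong\H^1(X,\calL)$.
Put $W=\H^2_{S_+}(N_2)$.
Lemma \ref{mcm}(3) gives an exact triangle $W[-2]\to N_2\to\rgam(U,\widetilde{N_2})\to$ of graded complexes.
Apply $\rhom_S(Y,-)$ to it.

On $U$ the complex $Y$ is the pullback of the line bundle $\O_X(aP_1+bP_2)$.
So the third term becomes
$$
\rhom_U(\widetilde Y,\widetilde{N_2})\cong\bigoplus_{m\in\Z}\rgam\bigl(X,\O_X((1-b)P_2-aP_1)(m)\bigr).
$$
Since $Y$ has no homology in negative degrees, the first term has no cohomology in degrees less than two, and its second cohomology is $\Hom_S(\H_0(Y),W)$.
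In internal degree $n$ we obtain an exact sequence
$$
0\to E_n\to\H^1(X,\calL)\to\Hom_S(\H_0(Y),W)_n.
$$
By Lemma \ref{mcm}, the module $\H_0(Y)$ is generated in nonnegative degrees and $W$ vanishes in nonnegative degrees.
As $n\ge0$, the last term is zero.
\end{step}

\begin{step}
We show that the $B$-module $E_n$ has support $Z_{a,b}$.
The fibres of $X$ have dimension one, so $\H^1(X,\calL)$ commutes with base change.
By Nakayama's lemma, a prime $\q'$ is in its support if and only if $\calL$ has nonzero $\H^1$ on the fibre over $\q'$.
A line bundle of degree zero on an elliptic curve has nonzero $\H^1$ exactly when it is trivial.
By \cite[Corollary III.3.5]{Sil}, this happens exactly when $\q'\in Z_{a,b}$.
\end{step}

Now $\q$ is minimal in the support of $E_n$, so there is $e\in E_n$ whose annihilator in $B$ is $\q$.
The module $E$ vanishes on $U$, since $Y$ is invertible there.
Hence the annihilator of $e$ in $S$ is a graded ideal which contains a power of $S_+$ and has degree zero part $\q$.
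Its radical is $\q+S_+$.
Therefore $\q+S_+$ is the minimal prime of the submodule $Se$ of $E$, and belongs to $\Ass_SE$.
\end{proof}

We apply the theorem to two bases.

\begin{cor}\label{local}
Let $k$ be a field.
In Setup \ref{elliptic} one can choose for $B$ a two-dimensional regular local ring, essentially of finite type over $k$, in such a way that there are distinct primes $\q_1,\q_2,\dots$ of $B$ with
$$
\q_n+S_+\in\Ass_R\Ext_R^{3n+2}(R/I,R)\qquad(n\ge1).
$$
\end{cor}

\begin{proof}
Take an elliptic curve $X_0$ over $k$ in Weierstrass form, and let $B$ be the local ring of $X_0\times X_0$ at $(o,o)$.
Put $X=X_0\times_k\Spec B$.
The two projections $\Spec B\to X_0$ define sections $P_1$ and $P_2$.

For $n\ge1$, the set $Z_{3n-1,2}$ is the inverse image in $\Spec B$ of the graph of $[1-3n]\colon X_0\to X_0$.
This graph is an integral curve through $(o,o)$, so $Z_{3n-1,2}=V(\q_n)$ for a prime $\q_n$ of height one.
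The morphisms $[1-3n]$ have different degrees $(3n-1)^2$; see \cite[Theorem III.6.2]{Sil}.
Hence their graphs are distinct, and so are the $\q_n$.
Theorem \ref{locate} finishes the proof.
\end{proof}

\begin{cor}\label{arith}
In Setup \ref{elliptic} one can choose $B=\Z[1/37]$ in such a way that $pB+S_+$ belongs to $\bigcup_i\Ass_R\Ext_R^i(R/I,R)$ for every prime number $p\ne37$.
\end{cor}

\begin{proof}
Let $X$ be the curve $y^2+y=x^3-x$, which has discriminant $37$.
Let $P_1=(0,0)$ and $P_2=o$.
The curve has $5$ points over $\mathbb F_2$ and $7$ points over $\mathbb F_3$.
Torsion of order prime to $p$ injects under good reduction modulo $p$ \cite[Proposition VII.3.1]{Sil}.
Hence $X(\mathbb Q)$ is torsion-free, and $P_1$ has infinite order.

Given $p\ne37$, let $a$ be the order of $P_1$ in $X(\mathbb F_p)$, and choose $b\ge0$ with $a+b\equiv1\pmod3$.
Then $Z_{a,b}$ contains $pB$ but not the zero ideal.
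So $pB$ is minimal in $Z_{a,b}$, and Theorem \ref{locate} applies.
\end{proof}

The local rings obtained from Corollary \ref{local} have dimension four.
To reach dimension two we leave Setup \ref{elliptic} and use Corollary \ref{first} instead.
Resolutions containing the powers of a unit, like the one in the next lemma, were invented by Gasharov and Peeva \cite{GP}, and Jorgensen and \c Sega \cite{JS} used them to control where Ext vanishes.
We let the units vary over a base ring.

\begin{lem}\label{twist}
Let $B$ be a local ring, let $\alpha_1,\dots,\alpha_r$ be units of $B$, and let $\lambda_1,\dots,\lambda_r\colon L\to L'$ be homomorphisms of finitely generated free $B$-modules.
Put $\theta_i=\sum_j\alpha_j^i\lambda_j$.
Then there are a local $B$-algebra $S$, free of rank $2r+4$ over $B$, and finitely generated $S$-modules $M$ and $N$ with the following properties.
\begin{enumerate}[\rm(1)]
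\item
All Betti numbers of $M$ are equal to $2$, and $N$ is free over $B$.
\item
For $i\ge1$, the $B$-modules $\Ker\theta_{i+1}$ and $\Coker\theta_i$ are direct summands of $\Ext_S^i(M,N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda=B[y,z]/(y^2,z^2)$ and $W_j=\Lambda/(z+\alpha_jy)\cong B[y]/(y^2)$, and write $x_j$ for the generator $1$ of $W_j$.
Set $S=\Lambda\ltimes(W_1\oplus\dots\oplus W_r)$.
Multiplication by $y$ has kernel equal to its image on $\Lambda$ and on each $W_j$, and hence on $S$.
The same holds for $z$, since the $\alpha_j$ are units.
Put
$$
w_i=\sum_j\alpha_j^ix_j,\qquad d_i=\begin{pmatrix}y&w_i\\0&z\end{pmatrix}\qquad(i\ge1).
$$
We have $d_id_{i+1}=0$, because $yw_{i+1}+w_iz=\sum_j\alpha_j^i(\alpha_jy+z)x_j=0$.
The complex $\cdots\xrightarrow{d_2}S^2\xrightarrow{d_1}S^2\to0$ has a subcomplex with differential $y$, and the quotient has differential $z$.
So it is exact in positive degrees, and is a minimal free resolution of $M=\Coker d_1$.

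Make $N=L\oplus L'$ a module over $S/(y,z)=B\ltimes B^r$ by letting $x_j$ act as $\lambda_j$ on $L$ and as zero on $L'$.
The map $\Hom_S(d_i,N)$ sends $(n_1,n_2)$ to $(0,w_in_1)$.
Therefore, as $B$-modules,
$$
\Ext_S^i(M,N)\cong(0:_Nw_{i+1})\oplus N/w_iN\cong\Ker\theta_{i+1}\oplus L'\oplus L\oplus\Coker\theta_i.\qedhere
$$
\end{proof}

\begin{ex}\label{dimtwo}
Let $k$ be a field and $B=k[[s,t]]$.
In Lemma \ref{twist} take
$$
(\alpha_1,\alpha_2)=(1+s,1),\qquad L=L'=B,\qquad(\lambda_1,\lambda_2)=(1,-1-t).
$$
The ring $R=S\ltimes N$ is local and finite free over $B$, so it is a complete Cohen--Macaulay ring of dimension two.
It has $R_{\mathrm{red}}=B$.
The elements $\theta_i=(1+s)^i-1-t$ generate distinct prime ideals of $B$, since the power series $(1+s)^i$ are distinct.
By Lemma \ref{twist} and Corollary \ref{first}, the $B$-module $B/(\theta_i)$ is a direct summand of $\Ext_R^i(M,R)$.
So the prime of $R$ lying over $(\theta_i)$ is associated to $\Ext_R^i(M,R)$.
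This proves Theorem \ref{introB}(3).
\end{ex}

Let $M$ and $N$ be finitely generated modules over a local ring $S$ with residue field $k$.
The complexity $\cx(M,N)$ is the least integer $c\ge0$ such that $\nu_S(\Ext_S^i(M,N))=O(i^{c-1})$, and $\cx(M)=\cx(M,k)$.
Dao and Veliche \cite{DV} asked whether $\cx(M,N)$ is always at most the minimum of $\cx(M)$ and $\cx(k,N)$.
Lemma \ref{twist} alone shows that it is not.

\begin{ex}\label{dv}
Let $k$ be a field of characteristic $p>0$, and let $n\ge2$.
Let $B$ be the localization of the Cohen--Macaulay ring $k[X_iY_j\mid1\le i\le n,\ 1\le j\le2]$ at its graded maximal ideal.
Put $a=X_1Y_1$ and $b=X_1Y_2$.
In Lemma \ref{twist} take
$$
(\alpha_1,\alpha_2,\alpha_3)=(1+a,1+b,1),\qquad L=B^2,\qquad L'=B,
$$
and let $\lambda_1,\lambda_2$ be the two projections and $\lambda_3=-\lambda_1-\lambda_2$.

For $q=p^e$ we have $\theta_q=(a^q,b^q)$, so that $\Ker\theta_q\cong(a^q:_Bb^q)$.
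A monomial belongs to this ideal if and only if it is divisible by $Y_1^q$.
Hence the ideal is $(X_1Y_1,\dots,X_nY_1)^q$, and it needs $\binom{q+n-1}{n-1}$ generators.
Since $S$ has rank $10$ over $B$, we get
$$
\nu_S(\Ext_S^{q-1}(M,N))\ge\frac1{10}\binom{q+n-1}{n-1}\qquad(e\ge1).
$$
Thus $\cx(M,N)\ge n$ while $\cx(M)=1$, and $S$ is Cohen--Macaulay.
\end{ex}

\section{A method of deforming idealizations to normal domains}\label{method}

It remains to remove the nilpotent elements from the rings of Corollaries \ref{local} and \ref{arith}.
We do this by presenting the idealization as a degenerate triple cover.
The multiplication table below is a special case of Miranda's description of triple covers \cite{Mi}.

\begin{thm}\label{deform}
Let $S$ be a Cohen--Macaulay normal domain, and let $N_1,N_2$ be maximal Cohen--Macaulay $S$-modules of rank one.
Then there are a Cohen--Macaulay normal domain $A$ of finite type over $S$ and an $A$-regular sequence $\boldsymbol{w}$ such that
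$$
A/\boldsymbol{w}A\cong S\ltimes(N_1\oplus N_2).
$$
\end{thm}

\begin{proof}
Regard $N_1$ and $N_2$ as fractional ideals in the field of fractions $K$ of $S$.
Choose generators $\alpha_1,\dots,\alpha_l$ of $N_2:_KN_1^2$ and $\beta_1,\dots,\beta_m$ of $N_1:_KN_2^2$.
Then $\alpha_i\beta_jN_1N_2\cdot N_1\subseteq\beta_jN_2^2\subseteq N_1$.
Since $S$ is normal, it follows that $\alpha_i\beta_jN_1N_2\subseteq S$.

Let $\boldsymbol{w}=u_1,\dots,u_l,v_1,\dots,v_m$ be indeterminates, and put
$$
u=\sum_i\alpha_iu_i,\qquad v=\sum_j\beta_jv_j.
$$
The Veronese ring $\Z[a^3,a^2b,ab^2,b^3]$ is free over $\Z[a^3,b^3]$ with basis $1$, $a^2b$, $ab^2$.
Its base change along $a^3\mapsto u$, $b^3\mapsto v$ is a $K[\boldsymbol{w}]$-algebra with basis $1,\xi_1,\xi_2$ and multiplication
\begin{equation}\label{table}
\xi_1^2=u\xi_2,\qquad\xi_1\xi_2=uv,\qquad\xi_2^2=v\xi_1.
\end{equation}
Inside this algebra consider
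$$
A=S[\boldsymbol{w}]\oplus N_1[\boldsymbol{w}]\,\xi_1\oplus N_2[\boldsymbol{w}]\,\xi_2.
$$
By the choice of the $\alpha_i$ and $\beta_j$, the product of two elements of $N_1\xi_1\oplus N_2\xi_2$ lies in $\boldsymbol{w}A$.
So $A$ is a subring, and $A/\boldsymbol{w}A\cong S\ltimes(N_1\oplus N_2)$.
The sequence $\boldsymbol{w}$ is clearly $A$-regular.
As $A$ is a maximal Cohen--Macaulay $S[\boldsymbol{w}]$-module, it is a Cohen--Macaulay ring.

Let $D$ be the localization of $S$ at a prime of height at most one, so that $D$ is a field or a discrete valuation ring.
Write $N_iD=Dn_i$, and put
$$
\xi_i'=n_i\xi_i,\qquad u'=\frac{n_1^2}{n_2}\,u,\qquad v'=\frac{n_2^2}{n_1}\,v.
$$
Then $1,\xi_1',\xi_2'$ is a basis of $A\otimes_SD$ over $D[\boldsymbol{w}]$, and \eqref{table} holds for the primed elements.
The coefficients of the linear form $u'$ generate the unit ideal of $D$, because the $\alpha_i$ generate $(n_2/n_1^2)D$ over $D$.
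The same is true of $v'$.
As $u'$ and $v'$ involve disjoint sets of indeterminates, they are part of a system of variables of $D[\boldsymbol{w}]$.
Therefore $A\otimes_SD$ is a polynomial ring over $D[a^3,a^2b,ab^2,b^3]$.
The latter ring is a direct summand of $D[a,b]$, so $A\otimes_SD$ is a normal domain.

Taking $D=K$ shows that $A$ is a domain.
Going-down holds for the finite extension $S[\boldsymbol{w}]\subseteq A$, as $S[\boldsymbol{w}]$ is normal, and for the flat extension $S\subseteq S[\boldsymbol{w}]$.
Hence a prime of height one of $A$ contracts to a prime of height at most one of $S$, and $A$ is regular there by the previous paragraph.
By Serre's criterion $A$ is normal.
\end{proof}

We can now complete the proof of the main result.

\begin{proof}[Proof of Theorem \ref{introB}]
Assertion (3) is Example \ref{dimtwo}.
For the other two, let $S$, $N_1$, $N_2$, $R$ and $I$ be as in Setup \ref{elliptic}.
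By Lemma \ref{mcm}, Theorem \ref{deform} applies.
It gives a Cohen--Macaulay normal domain $A$ and an $A$-regular sequence $\boldsymbol{w}$, say of length $c$, with $A/\boldsymbol{w}A\cong R$.
Let $\p$ be the kernel of $A\to R\to R/I=S$.
By the lemma of Rees \cite[Lemma 3.1.16]{BH},
$$
\Ext_A^{i+c}(A/\p,A)\cong\Ext_R^i(R/I,R)\qquad(i\ge0).
$$
So every associated prime of the right-hand side pulls back to an associated prime of the left-hand side.

With the data of Corollary \ref{arith}, the ring $A$ and the prime $\p$ satisfy (2).

With the data of Corollary \ref{local}, let $\mathfrak M$ be the inverse image in $A$ of the graded maximal ideal of $S$.
It contains the inverse images of the distinct primes $\q_n+S_+$, so all of these remain associated after localizing at $\mathfrak M$.
The ring $A_{\mathfrak M}/\p A_{\mathfrak M}$ is a localization of $B[x,y,z]/(f)$, hence a normal hypersurface.
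Thus $A_{\mathfrak M}$ and $\p A_{\mathfrak M}$ satisfy (1).
\end{proof}

\end{document}
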